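\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dto}{\xrightarrow{\textup{d}}}

\title{Bootstrap Confidence Intervals for Degenerate Exchangeable Arrays:\\ Valid Coverage without Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confidence intervals for the mean of dyadic or multiway clustered data are often obtained by resampling the units that index the observations. This bootstrap is inconsistent when the array is degenerate. It overestimates the variance in that case, but whether its intervals cover has remained unresolved, because the sampling distribution need not be normal and the bootstrap distribution may stay random in the limit. We prove that the symmetric bootstrap interval, with no correction or tuning, has asymptotic coverage at least $1-\alpha$ for every $\alpha\le0.05$ and every square-integrable dissociated exchangeable array of order at most three. For two-way clustered data the guarantee extends to $\alpha\le0.2$. For arrays of arbitrary order, coverage is at least $1-2\alpha$ at all levels, and at least $1-\alpha$ below an explicit level. These guarantees hold for each fixed distribution, and we show that nominal coverage cannot be made uniform.
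\end{abstract}

\section{Introduction}\label{sec:intro}

Many estimates are averages over pairs or tuples of units: trade flows between countries, ratings of products by customers, similarity scores between individuals, or the terms of a U-statistic. Observations that share a unit are dependent. A common response is to resample the units and to give each observation the product of the weights of its units. Versions of this procedure are called the vertex, pigeonhole, and double-or-nothing bootstraps \citep{snijders1999,owen2007,owen2012}.

The usual justification requires that individual units have nonzero main effects \citep{davezies2021}. If they do not, the array is called \emph{degenerate}, and the justification fails in two ways:
\begin{enumerate}[(D1)]
\item\label{d:nonnormal} \underline{\emph{Non-normal errors.}} Let $Y_{ij}=X_iX_j$ for independent standard normal $X_1,\dots,X_n$. Then $n$ times the error of the sample mean converges to $G^2-1$, with $G$ standard normal. In general the limit is a Gaussian polynomial with infinitely many unknown coefficients.
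\item\label{d:random} \underline{\emph{Random bootstrap limits.}} In the same example, $n$ times the bootstrap error converges to $2GZ+Z^2-1$, with $Z$ an independent standard normal. The critical value thus remains random, and it depends on the very error that it is meant to bound.
\end{enumerate}
The bootstrap variance is too large on average in such cases \citep{mccullagh2000,owen2007,owen2012}, and the method is therefore often described as conservative. Because of \ref{d:nonnormal} and \ref{d:random}, a comparison of variances does not imply anything about coverage at a given level. We address the resulting question: \emph{does the unmodified bootstrap interval cover when the bootstrap is inconsistent?}

For the symmetric interval and arrays of order up to three, the answer is yes at $95\%$ and all higher confidence levels. The proof does not compare the bootstrap distribution with the sampling distribution. It uses the fact that, after rescaling, the original and the resampled estimate form an exchangeable pair in the limit.

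\paragraph{Summary of contributions}
\begin{enumerate}[leftmargin=*]
\item \underline{\emph{Nominal coverage.}} The interval is asymptotically valid at every $\alpha\le0.05$ for all dyadic and triadic arrays, and for clustering in up to four dimensions. Under two-way clustering it is valid for $\alpha\le0.2$. Only a second moment is assumed.
\item \underline{\emph{A guarantee for every order.}} The asymptotic miscoverage never exceeds $2\alpha$, even for simultaneous intervals. For a single parameter it is at most $\alpha$ once $\alpha$ is below an explicit threshold.
\item \underline{\emph{A limitation.}} Nominal coverage fails along some sequences of nearly degenerate arrays, so the restriction to a fixed distribution is necessary.
\end{enumerate}

\paragraph{Paper outline}
Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:setup} defines the model and the interval. Section~\ref{sec:results} states the main theorem and the propositions behind it. Section~\ref{sec:practical} evaluates the bounds and treats near degeneracy. Section~\ref{sec:conclusions} concludes. All proofs are in the Appendix.

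\section{Related work}\label{sec:related}

\paragraph{Resampling units}
\citet{mccullagh2000} showed that resampling rows and columns does not in general estimate the variance of a two-way mean consistently. \citet{owen2007} and \citet{owen2012} computed the upward bias for arrays of order two and of arbitrary order. \citet{davezies2021} proved bootstrap limit theorems for exchangeable arrays, which give correct coverage in the nondegenerate case. To our knowledge, no coverage guarantee was available for this bootstrap under general degeneracy.

\paragraph{Methods designed for degeneracy}
The inconsistency of the ordinary bootstrap for degenerate statistics goes back to \citet{bretagnolle1983}. \citet{arcones1992} restore consistency by modifying the kernel according to its known order of degeneracy. For clustered data, \citet{menzel2021} derives the non-normal limits and constructs new bootstrap procedures, including a uniformly conservative one. \citet{davezies2025} give a valid analytic test for two-way clustering, and \citet{leminh2026} studies uniform inference for U-statistics of exchangeable arrays under degeneracy. Our subject is instead the coverage of the unmodified bootstrap.

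\paragraph{Probabilistic tools}
Our limit theorem is a weighted version of the graph expansion of \citet{janson1991}. The comparison that produces the factor two is related to the tournament argument for the jackknife+ \citep{barber2021}. To remove that factor we use the noise stability inequality of \citet{borell1985}, together with the argument behind the Gaussian Faber--Krahn inequality of \citet{ehrhard1984}.

\section{Problem Setup}\label{sec:setup}

\paragraph{Arrays}
There are $K$ types of units. The set $V_k$ contains the $n_k$ units of type $k$. We let $n=\sum_kn_k\to\infty$ and assume that each $n_k/n$ has a positive limit. Fix positive integers $m_1,\dots,m_K$, and call $m=\sum_km_k$ the \emph{order}. A \emph{cell} is a set $e$ consisting of $m_k$ units of type $k$ for each $k$.

Attach independent uniform variables $U_A$ to the nonempty sets $A$ of units. Assign types to $[m]=\{1,\dots,m\}$, with $m_k$ elements of type $k$. For each cell we observe
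\begin{equation}\label{eq:model}
Y_e=\tau\big((U_{\iota(B)})_{\emptyset\ne B\subseteq[m]}\big)\in\RR^J,\qquad \E\norm{Y_e}^2<\infty,
\end{equation}
where $\iota:[m]\to e$ is a type-preserving bijection and $\norm{\cdot}$ is the maximum norm. The function $\tau$ does not depend on $n$, and it is symmetric in the sense that the choice of $\iota$ is immaterial. Directed data are included by averaging over the orderings of each cell.

This is the Aldous--Hoover form of a dissociated exchangeable array \citep[Chapter~7]{kallenberg2005}. Dyadic data have $K=1$ and $m=2$. A \emph{$K$-way array} has $m_1=\dots=m_K=1$. U-statistics correspond to functions $\tau$ that use only the variables attached to single units. We estimate $\theta=\E Y_e$ by the average $\bar Y$ over all cells.

\paragraph{Order of degeneracy}
Let $\phi_0=1,\phi_1,\phi_2,\dots$ be the cosine basis of $L^2[0,1]$, and expand $Y_e-\theta$ in products $\prod_B\phi_{\ell(B)}(U_B)$ over distinct sets $B\subseteq e$, with $\ell(B)\ge1$. Let $D_A$ collect the products whose sets have union $A$. Then
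\begin{equation}\label{eq:hoeffding}
Y_e-\theta=\sum_{\emptyset\ne A\subseteq e}D_A .
\end{equation}
By symmetry, $D_A$ does not depend on the cell containing $A$. Terms with different $A$ are orthogonal. Let $d\le m$ be the smallest size of a set with $D_A\ne0$; we exclude the trivial case $Y_e\equiv\theta$. The array is degenerate when $d\ge2$. The value of $d$ is unknown to the analyst.

\paragraph{The bootstrap interval}
Draw nonnegative weights $W_i$ for the units, independently of the data, and write $W_A=\prod_{i\in A}W_i$. The resampled mean is
\begin{equation}\label{eq:boot}
\bar Y^*=\frac{\sum_eW_eY_e}{\sum_eW_e},
\end{equation}
with $\bar Y^*=\bar Y$ if the denominator vanishes. With $W'$ an independent copy of $W$, we assume that for all $k$ and all $\delta>0$, in probability,
\begin{equation}\label{eq:weights}
\frac1{n_k}\sum_{i\in V_k}W_i\to1,\qquad
\frac1{n_k}\sum_{i\in V_k}W_i^2\to2,\qquad
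\frac1{n_k}\sum_{i\in V_k}W_iW_i'\to1,\qquad
n^{-\delta}\max_iW_i\to0 .
\end{equation}
This holds for the counts obtained by resampling each $V_k$ with replacement. It also holds for independent weights that are uniform on $\{0,2\}$, or Poisson or exponential with mean one. For a $K$-way array with resampling counts, \eqref{eq:boot} is the pigeonhole bootstrap. When some $m_k>1$, note that \eqref{eq:boot} never pairs a unit with a copy of itself.

Let $\PP^*$ denote probability given the data. The symmetric bootstrap interval is
\begin{equation}\label{eq:interval}
\cI_n=\{x\in\RR^J:\norm{\bar Y-x}\le q_n\},\qquad
q_n=\inf\{q:\PP^*(\norm{\bar Y^*-\bar Y}\le q)\ge1-\alpha\}.
\end{equation}
For $J>1$ it gives simultaneous intervals for the coordinates of $\theta$.

\section{Coverage analysis}\label{sec:results}

We write $\Phi$ and $\varphi$ for the standard normal distribution function and density. The monic Hermite polynomials are $H_1(x)=x$, $H_2(x)=x^2-1$, and so on, and $x_d$ is the largest zero of $H_d$.

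\subsection{Main result}

\begin{theorem}[Coverage of the symmetric bootstrap interval]\label{thm:main}
Assume \eqref{eq:model} and \eqref{eq:weights}, and let $0<\alpha<1$. Then $q_n=O_p(n^{-d/2})$, and the following hold.
\begin{enumerate}[\rm(i)]
\item If $d=1$, then $\PP(\theta\notin\cI_n)\to\alpha$.
\item For every $d$ and $J$, $\limsup_n\PP(\theta\notin\cI_n)\le2\alpha$.
\item If $J=1$, then $\limsup_n\PP(\theta\notin\cI_n)\le\alpha$ in each of these cases:
\begin{enumerate}[\rm(a)]
\item $d=2$ and $\alpha\le0.05$;
\item $\alpha\le0.2$, and either $d$ is odd or the array is $K$-way with $d=K$;
\item $d$ is arbitrary and $\alpha\le\frac32\Phi(-1.05-1.85\,x_d)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (i) is the known nondegenerate case. The standard deviation of $\bar Y$ has order $n^{-d/2}$, so the width of the interval adapts to the unknown degeneracy. Listing the possible values of $d$ gives a guarantee that does not refer to $d$.

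\begin{corollary}[Validity without a nondegeneracy assumption]\label{cor:main}
Let $J=1$ and $\alpha\le0.05$. Then $\liminf_n\PP(\theta\in\cI_n)\ge1-\alpha$ for every array \eqref{eq:model} of order $m\le3$, and for every $K$-way array with $K\le4$. For two-way arrays the same holds for all $\alpha\le0.2$.
\end{corollary}

\subsection{The limiting problem}

Let $G=(G_\nu)$ and $Z=(Z_\nu)$ be independent sequences of independent standard normals, and give each index $\nu$ an integer weight $v_\nu\ge1$. For $0<t\le1$ define
\[
P_tu(G)=\E\Big[u\Big(\big(t^{v_\nu}G_\nu+\sqrt{1-t^{2v_\nu}}\,Z_\nu\big)_\nu\Big)\,\Big|\,G\Big].
\]
These operators are self-adjoint, preserve positivity and means, and satisfy $P_sP_t=P_{st}$. We say that $f$ has \emph{weight $d$} if it is an $L^2$ limit of linear combinations, with coefficients in $\RR^J$, of products $\prod_\nu H_{k_\nu}(G_\nu)$ with $\sum_\nu k_\nu v_\nu=d$. Such a function has mean zero and satisfies $P_tf=t^df$. Finally, let
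\[
G'_\nu=2^{-v_\nu/2}G_\nu+\sqrt{1-2^{-v_\nu}}\,Z_\nu .
\]
The pair $(G,G')$ is exchangeable. Its transition operator is $P_rP_r$, where $r=2^{-1/4}$.

\begin{proposition}[Joint limit of the original and resampled means]\label{prop:limit}
There are weights $(v_\nu)$ and a nonzero $f$ of weight $d$ such that, for any number $R$ of bootstrap replicates,
\[
n^{d/2}\big(\bar Y-\theta,\ \bar Y^{*1}-\theta,\dots,\bar Y^{*R}-\theta\big)\dto
\big(f(G),\ 2^{d/2}f(G^{1}),\dots,2^{d/2}f(G^{R})\big),
\]
where $G^1,\dots,G^R$ are conditionally independent copies of $G'$ given $G$. If $d$ is odd, or if the array is $K$-way with $d=K$, then $f(G)$ and $-f(G)$ have the same law.
\end{proposition}

The limiting bootstrap p-value of the true parameter is therefore
\begin{equation}\label{eq:p}
p(G)=\PP\big(\norm{2^{d/2}f(G')-f(G)}\ge\norm{f(G)}\ \big|\ G\big),
\end{equation}
and it remains to bound $\PP(p(G)\le\alpha)$.

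\subsection{Bounds on the limiting p-value}

Degeneracy enters through the inequality $2^{d/2}\ge2$. It implies that the event in \eqref{eq:p} occurs whenever $\norm{f(G')}\ge\norm{f(G)}$, and exchangeability then gives a first bound.

\begin{proposition}[Factor two]\label{prop:two}
If $f\ne0$ has weight $d\ge2$, then $\PP(p(G)\le\alpha)\le2\alpha$.
\end{proposition}

For real $f$, the event also occurs whenever $f(G)$ and $f(G')$ have opposite signs. To quantify the gain, put $\beta=(\sqrt2-1)^{1/2}$ and
\[
k_b(y)=\Phi\big(\beta\,\Phi^{-1}(y)+2^{1/4}b\big)+\Phi\big(\beta\,\Phi^{-1}(y)-2^{1/4}b\big).
\]

\begin{proposition}[Gain from sign changes]\label{prop:sign}
Let $f\ne0$ be real and have weight $d\ge2$, and define $b$ by $\PP(f(G)>0)=\Phi(b)$. For $\alpha\le1/4$,
\begin{equation}\label{eq:signbound}
\PP(p(G)\le\alpha)\ \le\ 2\alpha\int_0^1 2(1-v)\,k_b(2\alpha v)\,dv\ \le\ 2\alpha\,k_b(2\alpha/3).
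\end{equation}
\end{proposition}

The infinitely many coefficients of $f$ enter this bound only through $b$, which is controlled by $d$ alone.

\begin{proposition}[Balance of signs]\label{prop:balance}
If $f\ne0$ is real and has weight $d$, then $|b|\le x_d$. In particular, $|b|\le1$ when $d=2$.
\end{proposition}

\section{Practical considerations}\label{sec:practical}

\subsection{Size of the bounds}

Table~\ref{tab:bounds} evaluates the bounds at conventional levels. For a two-way array, the asymptotic miscoverage of the $95\%$ interval is $5\%$ in the nondegenerate case and at most $2.4\%$ otherwise.

\begin{table}[ht]
\centering
\caption{Upper bounds on asymptotic miscoverage when $d\ge2$, rounded upward. The entry $0.0495$ uses the integral in \eqref{eq:signbound}. The other entries of the first two rows use its right-hand side.}\label{tab:bounds}
\medskip
\begin{tabular}{lccc}
\toprule
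\textbf{Setting} & $\alpha=0.01$ & $\alpha=0.05$ & $\alpha=0.10$\\
\midrule
$J=1$, symmetric limit & 0.0023 & 0.024 & 0.067\\
$J=1$, $d=2$ & 0.0070 & 0.0495 & 0.121\\
Any $J$ and $d$ & 0.02 & 0.10 & 0.20\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Nearly degenerate arrays}

Theorem~\ref{thm:main} keeps the distribution fixed as $n$ grows. If main effects and interactions make comparable contributions to the error, the interval can under-cover.

\begin{proposition}[Nominal coverage is not uniform]\label{prop:nonuniform}
Let $\alpha\le0.4$ and $z=\Phi^{-1}(1-\alpha/2)$. Let $Y_{ij}=X_iX_j$ with $X_1,\dots,X_n$ independent $N(\mu/\sqrt n,1)$, so that $\theta_n=\mu^2/n$. As $\mu\to\infty$,
\[
\liminf_n\PP(\theta_n\notin\cI_n)\ \ge\ \alpha+\frac{z\varphi(z)(2z^2-1)}{\mu^2}+O(\mu^{-5/2}).
\]
The right-hand side exceeds $\alpha$ for all large $\mu$.
\end{proposition}

\section{Conclusions and Recommendations}\label{sec:conclusions}

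Degeneracy makes the bootstrap over units inconsistent, but for the arrays most often met in practice it does not make the symmetric interval invalid. Our results support the following advice.
\begin{enumerate}[(R1)]
\item \underline{No degeneracy test is needed for pointwise validity.} For dyadic, triadic, and up to four-way clustered data, the interval \eqref{eq:interval} can be used as it stands at $95\%$ confidence and above. In all other cases, including simultaneous inference, replacing $\alpha$ by $\alpha/2$ suffices.
\item \underline{Uniform guarantees require a different procedure.} By Proposition~\ref{prop:nonuniform}, the interval does not have nominal coverage uniformly over nearly degenerate arrays.
\end{enumerate}
One case for a single parameter is not fully resolved. When $d\ge4$ is even and the limit is asymmetric, we prove nominal coverage only for very small $\alpha$. Whether it also holds at $\alpha=0.05$ remains open.

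\appendix

\section{Proofs of theoretical results}

We use three published results.
\begin{enumerate}[(F1)]
\item\label{f:diagram} \emph{Diagram formula} \citep[Chapter~3]{janson1997}. The expectation of a product of Wick products of centered jointly Gaussian variables is a sum over the perfect matchings of the variables in which no pair lies within one Wick product. Each matching contributes the product of the covariances of its pairs. Wick products are multilinear, and ${:}\prod_\nu G_\nu^{k_\nu}{:}=\prod_\nu H_{k_\nu}(G_\nu)$.
\item\label{f:density} \emph{Absolute continuity} \citep{shigekawa1980}. A nonconstant real random variable in a finite sum of Wiener chaoses has a density.
\item\label{f:borell} \emph{Borell's inequality} \citep{borell1985,mossel2015}. Let $O_t$ denote $P_t$ when all $v_\nu=1$. If $u_1,u_2$ are $[0,1]$-valued functions of finitely many standard normals, then
\begin{equation}\label{eq:borell}
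\E[u_1\,O_tu_2]\le\PP\big(N_1\le\Phi^{-1}(\E u_1),\ N_2\le\Phi^{-1}(\E u_2)\big),
\end{equation}
where $(N_1,N_2)$ is standard bivariate normal with correlation $t$.
\end{enumerate}
Inequality \eqref{eq:borell} extends to countably many variables by martingale convergence. It also holds with $P_t$ in place of $O_t$. Indeed, $P_t=O_tQ$, where $Q$ applies noise with correlation $t^{v_\nu-1}$ in coordinate $\nu$, and $Qu_2$ is $[0,1]$-valued with the same mean as $u_2$.

\subsection{Proof of Proposition~\ref{prop:limit} (joint limit)}

Let $w^0\equiv1$, and let $w^1,\dots,w^R$ be the bootstrap weights. Every subsequence has a further subsequence along which the limits in \eqref{eq:weights} hold almost surely for all replicates and pairs of replicates. By conditioning and dominated convergence, it is enough to treat deterministic weights with $\max_{a,i}w^a_i=n^{o(1)}$ and
\[
\frac1{n_k}\sum_{i\in V_k}w_i^aw_i^{a'}\to\kappa_{aa'},\qquad
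\kappa_{aa'}=\begin{cases}2&\text{if }a=a'\ge1,\\1&\text{otherwise.}\end{cases}
\]
Write $\bar Y^a$ for the mean with weights $w^a$.

\paragraph{Step 1: the leading term}
By \eqref{eq:hoeffding},
\[
\bar Y^a-\theta=\sum_Ac^a_A\,w^a_AD_A,\qquad
c^a_A=\frac{\sum_{e\supseteq A}w^a_{e\setminus A}}{\sum_ew^a_e}.
\]
The $j$th elementary symmetric polynomial of the weights in $V_k\setminus A$ equals $(1+o(1))n_k^j/j!$, uniformly over $|A|\le m$. Hence, with $j_k=|A\cap V_k|$,
\begin{equation}\label{eq:cA}
c^a_A=(1+o(1))\prod_k\frac{m_k!}{(m_k-j_k)!}\,n_k^{-j_k}
\end{equation}
uniformly in $A$. Also $\sum_{|A|=j}(w_A^a)^2=O(n^j)$. By orthogonality, the sets of size $j$ contribute $O(n^{d-j})$ to the second moment of $n^{d/2}(\bar Y^a-\theta)$. We may therefore keep only the sets of size $d$ and drop the factor $1+o(1)$ in \eqref{eq:cA}.

A \emph{pattern} $F$ is a finite set of typed vertices, covered by a family of distinct nonempty subsets called edges, with a label $\ell(B)\ge1$ on each edge. If $F$ has $j_k$ vertices of type $k$, define
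\[
S^a_F=\prod_kn_k^{-j_k/2}\sum_\iota\ \prod_{x}w^a_{\iota(x)}\prod_{B}\phi_{\ell(B)}(U_{\iota(B)}),
\]
where $\iota$ runs over type-preserving injections of the vertices $x$ into the units. Expand each $D_A$ in the product basis and average over the type-preserving orderings of $A$. This gives
\begin{equation}\label{eq:expansion}
n^{d/2}(\bar Y^a-\theta)=\sum_F\gamma_FS_F^a+o_{L^2}(1).
\end{equation}
The sum is over patterns on finitely many fixed typed vertex sets of size $d$. The coefficients $\gamma_F\in\RR^J$ are square summable and do not depend on $a$ or $n$.

Terms whose injections have different images are orthogonal, each image comes from at most $d!$ injections, and for a fixed injection the products are orthonormal. Discarding a collection of patterns from \eqref{eq:expansion} thus causes a mean squared error of at most
\begin{equation}\label{eq:tail}
C\sum_{F\text{ discarded}}\norm{\gamma_F}^2,
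\end{equation}
with $C$ independent of $n$.

\paragraph{Step 2: moments}
Consider $\E\prod_{t=1}^qS^{a_t}_{F_t}$ for arbitrary patterns, and expand it over injections $\iota_1,\dots,\iota_q$. A term vanishes unless the image of every edge occurs in at least two factors. In that case every unit that is used occurs in at least two factors. Terms in which some unit occurs three or more times contribute $O(n^{-1/2+o(1)})$ in total, since the basis is bounded.

In each remaining nonzero term, the image of every edge occurs in exactly two factors, with equal labels. Two intersecting edges of one factor are matched with edges of the same other factor, because their common unit occurs only twice. Each connected component is therefore matched isomorphically with a component of a different factor. Summing over the position of a matched pair of vertices gives a factor that tends to $\kappa_{a_ta_{t'}}$. The requirement that different pairs occupy different positions changes the total by $O(n^{-1+o(1)})$.

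The moment thus converges to a sum over perfect matchings of components, with no pair inside one factor. A pair $(C,C')$ from factors $t,t'$ contributes
\begin{equation}\label{eq:pair}
|\mathrm{Iso}(C,C')|\,\kappa_{a_ta_{t'}}^{\,v(C)},
\end{equation}
where $v(C)$ is the number of vertices, and isomorphisms preserve types and labels.

\paragraph{Step 3: identification}
Index the isomorphism classes of connected patterns by $\nu$, and let $v_\nu$ be the number of vertices. Take independent copies $Z^a$ of $Z$. For $C$ in class $\nu$, put
\[
\xi^0_C=|\mathrm{Iso}(C,C)|^{1/2}G_\nu,\qquad
\xi^a_C=|\mathrm{Iso}(C,C)|^{1/2}\big(G_\nu+\sqrt{2^{v_\nu}-1}\,Z^a_\nu\big)\quad(a\ge1).
\]
These variables have the covariances \eqref{eq:pair}. By \ref{f:diagram}, all joint moments of the $S_F^a$ converge to those of the Wick products ${:}\prod_C\xi^a_C{:}$ over the components $C$ of $F$.

For connected patterns the limit is Gaussian, so convergence of moments gives joint convergence in law. For a general $F$, write the Wick product as an ordinary polynomial in the $\xi^a_C$, and evaluate that polynomial at the $S_C^a$. Its difference from $S_F^a$ has second moment tending to zero, again by convergence of moments. Hence any finite collection of the $S_F^a$ converges jointly in law to the Wick products. The bound \eqref{eq:tail} passes to the limit and extends this convergence to the series \eqref{eq:expansion}.

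Let $f(G)=\sum_F\gamma_F\,{:}\prod_C\xi^0_C{:}$, which has weight $d$. For $a\ge1$ we have
\[
G_\nu+\sqrt{2^{v_\nu}-1}\,Z^a_\nu=2^{v_\nu/2}G^a_\nu .
\]
By multilinearity, the limit for replicate $a$ is $2^{d/2}f(G^a)$. The second moments of $f$ are the limits of those of $n^{d/2}(\bar Y-\theta)$, so $f\ne0$ by \eqref{eq:cA} and the definition of $d$.

Replacing each $G_\nu$ by $(-1)^{v_\nu}G_\nu$ multiplies $f$ by $(-1)^d$. In a $K$-way array with $d=K$, each pattern in \eqref{eq:expansion} has exactly one vertex of type $1$. Negating all $G_\nu$ whose class contains such a vertex then negates $f$. This proves both symmetry claims. \qed

\subsection{Proof of Proposition~\ref{prop:two} (factor two)}

We first rule out ties. For $f\ne0$ of any weight $d\ge1$,
\begin{equation}\label{eq:ties}
\PP\big(\norm{f(G')}=\norm{f(G)}\big)=\PP\big(\norm{2^{d/2}f(G')-f(G)}=\norm{f(G)}\big)=0 .
\end{equation}
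Indeed, $\norm{f(G)}>0$ almost surely by \ref{f:density}. A tie then forces
\[
f_i(G')\pm f_j(G)=0\qquad\text{or}\qquad 2^{d/2}f_i(G')-f_i(G)\pm f_j(G)=0
\]
for some coordinates $i,j$ with $f_j\ne0$. Each of these variables is nonconstant. This is clear if $f_i=0$, and otherwise it follows from $\E\,\mathrm{Var}(f_i(G')\mid G)=(1-2^{-d})\E f_i^2>0$. Now \ref{f:density} gives \eqref{eq:ties}.

Let $d\ge2$, $S=\{p\le\alpha\}$, and $s=\PP(G\in S)$. If $\norm{f(G')}>\norm{f(G)}$, then
\[
\norm{2^{d/2}f(G')-f(G)}\ge2\norm{f(G')}-\norm{f(G)}>\norm{f(G)} .
\]
Exchangeability and \eqref{eq:ties} give
\begin{align*}
\alpha s\ \ge\ \E[p\,\one_S]
&\ge\PP\big(G\in S,\ G'\in S,\ \norm{f(G')}>\norm{f(G)}\big)\\
&=\tfrac12\PP(G\in S,\ G'\in S)=\tfrac12\E[(P_r\one_S)^2]\ \ge\ \tfrac12s^2 .
\end{align*}
Therefore $s\le2\alpha$. \qed

\subsection{Proof of Proposition~\ref{prop:sign} (gain from sign changes)}\label{app:sign}

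Let $S_+=\{p\le\alpha,\ f>0\}$ and $s_+=\PP(G\in S_+)$. Define
\[
h=P_r\one_{S_+},\qquad g=P_r\one_{\{f<0\}}=1-P_r\one_{\{f>0\}} .
\]
Then $h\ge0$ and $\E h=s_+$.

\paragraph{Step 1: a quadratic inequality}
When $G\in S_+$, the event in \eqref{eq:p} contains the two disjoint events $\{f(G')<0\}$ and $\{G'\in S_+,\ f(G')>f(G)\}$. Since the transition operator is $P_rP_r$ and $P_r$ is self-adjoint, the argument of the previous proof gives
\[
\alpha s_+\ge\E[hg]+\tfrac12\E[h^2].
\]
Subtract this from the identity $2\alpha s_+=2\alpha\E h$, and maximize pointwise over $h\ge0$:
\begin{equation}\label{eq:quadratic}
\alpha s_+\le\E\big[h(2\alpha-g)-\tfrac12h^2\big]\le\tfrac12\E\big[(2\alpha-g)_+^2\big].
\end{equation}

\paragraph{Step 2: comparison with a half-line}
Let $N$ be standard normal and put
\[
g_0=1-O_r\one_{(-\infty,b]}(N)=\Phi\Big(\frac{rN-b}{\sqrt{1-r^2}}\Big).
\]
Fix $0<y<1$. Let $B=\{g<y\}$, and let $B_0=\{N\le\Phi^{-1}(\PP(B))\}$. Borell's inequality, applied to $\one_B$ and $\one_{\{f>0\}}$, gives $\E[\one_B(1-g)]\le\E[\one_{B_0}(1-g_0)]$. Consequently
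\[
\E(y-g)_+=\E[\one_B(y-g)]\le\E[\one_{B_0}(y-g_0)]\le\E(y-g_0)_+ .
\]
Integrating over $0<y<2\alpha$ yields
\[
\E\big[(2\alpha-g)_+^2\big]\le\E\big[(2\alpha-g_0)_+^2\big]=\int_0^{2\alpha}2(2\alpha-y)\,\PP(g_0<y)\,dy .
\]
Since $\sqrt{1-r^2}/r=\beta$, we have $\PP(g_0<y)=\Phi(\beta\Phi^{-1}(y)+2^{1/4}b)$. Substituting $y=2\alpha v$ and using \eqref{eq:quadratic},
\[
s_+\le2\alpha\int_0^12(1-v)\,\Phi\big(\beta\Phi^{-1}(2\alpha v)+2^{1/4}b\big)\,dv .
\]
Replacing $f$ by $-f$ leaves $p$ unchanged and replaces $b$ by $-b$. Adding the two bounds proves the first inequality in \eqref{eq:signbound}.

\paragraph{Step 3: shape of $k_b$}
With $x=\Phi^{-1}(y)$,
\[
k_b'(y)=2\beta\,e^{-b^2/\sqrt2}\,e^{(1-\beta^2)x^2/2}\cosh(2^{1/4}\beta bx).
\]
This is positive, and it decreases in $x$ on $x\le0$ because $\beta<1$. So $k_b$ is increasing and concave on $(0,1/2]$. The density $2(1-v)$ has mean $1/3$, and Jensen's inequality gives the second inequality in \eqref{eq:signbound}. For later use, $k_b(y)$ is also nondecreasing in $|b|$ when $y\le1/2$, since $\varphi(u+c)\ge\varphi(u-c)$ for $u\le0\le c$. \qed

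\subsection{Proof of Proposition~\ref{prop:balance} (balance of signs)}

Since $f$ is nonzero with mean zero, $b$ is finite. It suffices to prove $-b\le x_d$ and then apply the result to $-f$. Put $x=-b$ and suppose that $x>x_d$.

Let $u\ge0$ be the nondecreasing function for which $u(N)$ has the law of $f_+(G)$. It is nonzero and vanishes on $(-\infty,x)$. We have $P_tf_+\ge(P_tf)_+=t^df_+$. Applying Borell's inequality to each pair of superlevel sets of $f_+$ and integrating over the two levels gives
\[
t^d\,\E[u^2]\le\E[f_+P_tf_+]\le\E[u\,O_tu]=\sum_{j\ge0}t^j\hat u_j^2,
\]
where $\hat u_j$ are the coefficients of $u$ in the orthonormal Hermite basis. Subtract from $\E[u^2]$, divide by $1-t$, and let $t\uparrow1$. The result is $\sum_jj\hat u_j^2\le d\,\E[u^2]$. Hence $u$ has a locally absolutely continuous version, with $u(x)=0$ and
\begin{equation}\label{eq:energy}
\int_x^\infty(u')^2\varphi\le d\int_x^\infty u^2\varphi .
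\end{equation}

On $[x,\infty)$ let $\psi=H_d'/H_d$. The functions $\psi$, $\psi'$, and $y\psi(y)$ are bounded there, and the Hermite equation gives $\psi'-y\psi+\psi^2=-d$. Integrating by parts,
\[
\int_x^\infty(u'-\psi u)^2\varphi
=\int_x^\infty(u')^2\varphi+\int_x^\infty(\psi'-y\psi+\psi^2)u^2\varphi
=\int_x^\infty\big((u')^2-du^2\big)\varphi .
\]
The boundary term $\psi u^2\varphi$ is zero at $x$, and being integrable it tends to zero along a sequence going to infinity. By \eqref{eq:energy}, $u'=\psi u$ almost everywhere on $[x,\infty)$. Together with $u(x)=0$ this forces $u=0$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} (coverage)}\label{app:main}

\paragraph{Passing to the limit}
Let $p_n=\PP^*(\norm{\bar Y^*-\bar Y}\ge\norm{\bar Y-\theta})$. By \eqref{eq:interval},
\begin{equation}\label{eq:sandwich}
\{p_n<\alpha\}\subseteq\{\theta\notin\cI_n\}\subseteq\{p_n\le\alpha\}.
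\end{equation}
The moment $\E[p_n^R]$ is the probability that $R$ replicates all satisfy the inequality defining $p_n$. By Proposition~\ref{prop:limit} and \eqref{eq:ties}, it converges to $\E[p(G)^R]$. These variables lie in $[0,1]$, so $p_n\dto p(G)$, and
\[
\limsup_n\PP(\theta\notin\cI_n)\le\PP(p(G)\le\alpha).
\]
Proposition~\ref{prop:limit} also shows that $n^{d/2}\norm{\bar Y^*-\bar Y}$ is tight. Markov's inequality gives $\PP(q_n>q)\le\alpha^{-1}\PP(\norm{\bar Y^*-\bar Y}>q)$, and so $q_n=O_p(n^{-d/2})$.

If $d=1$, then $f$ is linear and $\sqrt2f(G')-f(G)=f(Z)$ is an independent copy of $f(G)$. Thus $p(G)$ is uniform, and \eqref{eq:sandwich} proves (i). From now on let $d\ge2$. Part (ii) is Proposition~\ref{prop:two}. For part (iii), we show that the integral in \eqref{eq:signbound} is at most $1/2$. By Section~\ref{app:sign}, it is nondecreasing in $\alpha$ and in $|b|$. We use $\beta=0.64359\ldots$ and $2^{1/4}=1.18920\ldots$.

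\paragraph{Case (a)}
By Proposition~\ref{prop:balance}, it suffices to take $b=1$ and $\alpha=0.05$. Under the density $2(1-v)$, the intervals $[0,0.2]$ and $[0.2,1]$ have masses $0.36$ and $0.64$. Their conditional means are $13/135<0.1$ and $7/15<0.47$. Jensen's inequality on each interval bounds the integral by
\[
0.36\,k_1(0.01)+0.64\,k_1(0.047).
\]
From $\Phi^{-1}(0.01)<-2.326$ and $\Phi^{-1}(0.047)<-1.674$ we obtain
\[
k_1(0.01)<\Phi(-0.307)+\Phi(-2.686)<0.384,\qquad
k_1(0.047)<\Phi(0.112)+\Phi(-2.266)<0.557 .
\]
The integral is therefore less than $0.495$.

\paragraph{Case (b)}
Here $b=0$ by Proposition~\ref{prop:limit}. Since $\Phi^{-1}(2/15)<-1.11$,
\[
k_0(2\alpha/3)\le k_0(2/15)<2\Phi(-0.714)<1/2 .
\]

\paragraph{Case (c)}
The assumption implies $\alpha<1/4$ and $\Phi^{-1}(2\alpha/3)\le-1.05-1.85x_d$. Since $|b|\le x_d$ and $1.85\beta>2^{1/4}$,
\[
k_b(2\alpha/3)\le2\Phi(-1.05\beta)<2\Phi(-0.675)<1/2 .
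\]

\paragraph{The corollary}
If $m\le3$, then $d$ is $2$ or odd. A four-way array has the single further possibility $d=K=4$. A two-way array has $d=1$ or $d=K=2$. Cases (a) and (b) cover all of these. \qed

\subsection{Proof of Proposition~\ref{prop:nonuniform} (nominal coverage is not uniform)}

With weights $w$, the mean equals
\[
\frac{(\sum_iw_iX_i)^2-\sum_iw_i^2X_i^2}{(\sum_iw_i)^2-\sum_iw_i^2}.
\]
Given the weights, the sums $n^{-1/2}\sum_iw_i^aX_i$ are jointly normal, with means tending to $\mu$ and covariances tending to $\kappa_{aa'}$. Moreover, $n^{-1}\sum_i(w_i^a)^2X_i^2\to\kappa_{aa}$ in probability. Let $N$ and $Z$ be independent standard normals, and put $M=\mu+N$. Then, jointly over replicates with independent copies of $Z$,
\[
n(\bar Y-\theta_n)\dto T=M^2-1-\mu^2,\qquad
n(\bar Y^*-\bar Y)\dto T^*=2MZ+Z^2-1 .
\]
Given $M$, the distribution function of $|T^*|$ is continuous and strictly increasing on $[0,\infty)$. Let $q(M)$ be its $(1-\alpha)$-quantile. The moment argument of Section~\ref{app:main} and the first inclusion in \eqref{eq:sandwich} give
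\[
\liminf_n\PP(\theta_n\notin\cI_n)\ge\PP(|T|>q(M)).
\]
The event $|N|>\sqrt\mu$ has probability exponentially small in $\mu$, so we work on its complement.

\paragraph{The critical value}
Put $\varepsilon=1/(2M)$, so that $\varepsilon T^*=Z+\varepsilon(Z^2-1)$. This is increasing in $Z$ on $Z>-M$, and the event $Z\le-M$ is exponentially unlikely. On that branch it takes a bounded value $u$ at
\[
Z=u-\varepsilon(u^2-1)+2\varepsilon^2u(u^2-1)+O(\varepsilon^3).
\]
Expanding $\Phi$ at $\pm u$ gives, for bounded $u>0$,
\[
\PP(|\varepsilon T^*|\le u\mid M)=2\Phi(u)-1+\varepsilon^2u\varphi(u)(u^2-1)(5-u^2)+O(\varepsilon^3).
\]
With $\eta=1/(2\mu)$, it follows that, uniformly on $|N|\le\sqrt\mu$,
\begin{equation}\label{eq:critical}
\frac{q(M)}{2M}=z-\tfrac12\eta^2z(z^2-1)(5-z^2)+O(\mu^{-5/2}).
\end{equation}

\paragraph{The error}
The ratio $T/(2M)=N-(N^2+1)/(2\mu+2N)$ is increasing in $N$ on $N>-\mu$. It takes a bounded value $u$ at $N=u+\eta(u^2+1)+O(\eta^3)$. Hence
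\[
\PP\big(|T/(2M)|\le u\big)=2\Phi(u)-1-\eta^2u\varphi(u)(u^2+1)^2+O(\eta^3).
\]
Combining this with \eqref{eq:critical},
\[
\PP(|T|\le q(M))=1-\alpha-\eta^2z\varphi(z)\big[(z^2-1)(5-z^2)+(z^2+1)^2\big]+O(\mu^{-5/2}).
\]
The bracket equals $4(2z^2-1)$, which is positive for $\alpha\le0.4$. \qed

\end{document}
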